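\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\IS}{\ensuremath{\rho}\textnormal{-\textsc{IndepSet}}}

\title{Tolerant Independent Set Testing with Random Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Seth (2025): a sample of
$\widetilde O(\rho^3/\epsilon^2)$ vertices suffices to distinguish graphs in which some
$\rho n$ vertices span at most $\frac{\epsilon}{c\log^4(1/\epsilon)}n^2$ edges from graphs in
which every $\rho n$ vertices span at least $\epsilon n^2$ edges. The proof also lowers the
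exponent $4$ to $2$.

The original argument builds a container for each sparse subgraph by a greedy procedure and then
revises it. Our container is just the set of non-neighbours of a random sequence of vertices, and
one exchange argument finds the distribution to draw them from. A small variation of the proof
removes the logarithms from the tolerance altogether.
\end{abstract}

\section{Introduction}

A property tester in the dense graph model \cite{GGR} looks at the subgraph induced by a few
random vertices of an $n$-vertex graph and decides whether the graph has a given property or is far
from it. The number of sampled vertices is its \emph{sample complexity}. A tolerant tester
\cite{PRR} must also accept graphs that nearly have the property.

We consider the property \IS{} of having an independent set of size $\rho n$. A graph is
\emph{$\epsilon$-close} to \IS{} if some set of $\rho n$ vertices spans at most $\epsilon n^2$
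edges, and \emph{$\epsilon$-far} from \IS{} if every such set spans at least $\epsilon n^2$ edges.
An \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} accepts $\epsilon_1$-close graphs and rejects
$\epsilon_2$-far graphs, each with probability at least $2/3$.

For the non-tolerant problem, Goldreich, Goldwasser and Ron \cite{GGR} showed that
$\widetilde O(\rho/\epsilon^4)$ samples suffice. Feige, Langberg and Schechtman \cite{FLS} improved
this to $\widetilde O(\rho^4/\epsilon^3)$ and proved a lower bound of
$\widetilde\Omega(\rho^3/\epsilon^2)$. Blais and Seth \cite{BS} matched the lower bound using the
graph container method, an approach since extended to hypergraphs \cite{GNS}. Seth \cite{Seth} then
showed that $\widetilde O(\rho^3/\epsilon^2)$ samples suffice even for
$\big(\frac{\epsilon}{c\log^4(1/\epsilon)},\epsilon\big)$-tolerant testing. To our knowledge, his
is the only previous proof of this theorem.

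Several general results concern the same kind of question. Distance can be estimated with
polynomially many samples for partition properties \cite{FR}, and indeed for every polynomially
testable property \cite{CS}. Recent work shows that $O(1/\epsilon^2)$ samples estimate Max-Cut and
dense constraint satisfaction problems to additive error $\epsilon$ \cite{BW,BK,He}. Bounds of these
forms lack the factor $\rho^3$ in Seth's theorem.

\subsection{The Tolerant Testing Theorem}

We prove Seth's theorem in a slightly stronger form. Throughout, $0<\rho\le 1$ and
$0<\epsilon\le\rho^2/2$; for larger $\epsilon$ no graph is $\epsilon$-far and there is nothing to
prove. We write $\log$ for $\log_2$, so $\log(1/\epsilon)\ge1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that \IS{} has an
$\big(\frac{\epsilon}{c\log^2(1/\epsilon)},\epsilon\big)$-tolerant tester with sample complexity
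$O\big(\frac{\rho^3}{\epsilon^2}\log^5(1/\epsilon)\big)=\widetilde O(\rho^3/\epsilon^2)$.
\end{theorem}

The sample size is that of \cite{Seth}, including the power of the logarithm, and the tolerance is
larger. The tester is essentially the same: it looks for a sparse subgraph on about a $\rho$
fraction of the sample. The new part is the analysis, which uses only convexity and the inequalities
of Markov and Chebyshev.

\subsection{Main Technique: A Random Container Lemma}

The container method, which goes back to Kleitman and Winston \cite{KW}, describes a set $J$ by a
short \emph{fingerprint} that determines a small \emph{container} for $J$. We keep two ideas from
\cite{BS,Seth}. It is enough for the container to hold a fraction of $J$ that exceeds its size
divided by $\rho n$. Also, this excess should be proportional to the length of the fingerprint,
since longer fingerprints are more numerous.

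To obtain such containers for sparse $J$, Seth runs a greedy procedure with two kinds of deletion
steps. He analyzes it through dyadic degree thresholds, and then returns to its least efficient step
to revise the container. We replace all of this by the following definition. Fix
\[
  L=100\log(1/\epsilon),\qquad \eta=\frac{\epsilon}{\rho^2L^2}.
\]

\begin{definition}\label{def:fp}
A \emph{fingerprint} is a finite sequence $F$ of vertices. Its \emph{container} $C(F)$ is the set
of vertices with no neighbour in $F$. For nonempty multisets $A,B$ of vertices, $\pi_{A,B}$ is the
distribution that picks a uniform element of $A$ with probability $\frac1{L+1}$ and a uniform
element of $B$ otherwise. We write $F\sim\pi_{A,B}^t$ for a sequence of $t$ independent draws.
\end{definition}

Let $d(J)$ be the probability that two independent uniform elements of $J$ are adjacent.

\begin{lemma}\label{lem:container}
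Let $G$ be $\epsilon$-far from \IS, and let $J$ be a nonempty multiset of vertices with
$d(J)\le2\eta$. Then there are a set $U$ of $\rho n$ vertices and an integer $t\ge1$ such that
\begin{equation}\label{eq:gap}
  \Ex_{F\sim\pi_{U,J}^t}\left[\frac{|J\cap C(F)|}{|J|}-\frac{|C(F)|}{\rho n}\right]\ \ge\ 3t\eta .
\end{equation}
\end{lemma}

Unlike in the container lemma of \cite{Seth}, the fingerprint need not lie inside $J$. This freedom
is what makes the proof short. It costs little because $U$ is large: a uniform vertex of $G$ lands
in $U$ with probability $\rho$.

The individual tools have precedents. The clique tester of \cite{GGR} uses the common neighbourhood
of a random subset of a clique, and random fingerprints appear in \cite{ST,Nen}. Our exchange
argument is the first-order optimality condition for a quadratic form, in the spirit of Motzkin and
Straus \cite{MS}. In place of a union bound over fingerprints, we average an exponential moment and
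change measure, as in PAC-Bayesian bounds \cite{McA}.

\subsection{Removing the Logarithms from the Tolerance}

Seth asks about full tolerance, and explains why his greedy procedure has to lose a logarithm
\cite{Seth}. Giving fractional weights to the vertices of our container avoids the loss.

\begin{theorem}\label{thm:full}
For $0<\gamma\le1/4$, the property \IS{} has a $((1-4\gamma)\epsilon,\epsilon)$-tolerant tester with
sample complexity $O\big(\frac{\rho^3}{\gamma^6\epsilon^2}\log^3\frac1{\gamma\epsilon}\big)$.
\end{theorem}

This is proved in Section~\ref{sec:full}, which is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}

\paragraph{Notation.}
The graph $G=(V,E)$ has no loops, and $E(U)$ is the set of edges inside $U$. We assume that $\rho n$
is an integer.\footnote{Otherwise replace $\rho$ by $\lceil\rho n\rceil/n$. This is at most $2\rho$
unless $\rho n<1$, in which case the problem is trivial.} Sizes of multisets, such as $|J\cap C|$,
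count multiplicity. For multisets $A,B$, let $d(A,B)$ be the probability that independent uniform
elements of $A$ and $B$ are adjacent. Write $d(v,B)=d(\{v\},B)$, and note that $d(A)=d(A,A)$. A set
$U$ has $d(U)=2|E(U)|/|U|^2$. Hence, if $G$ is $\epsilon$-far, then
\begin{equation}\label{eq:far}
  d(U)\ge 2\epsilon/\rho^2\qquad\text{for every set $U$ of $\rho n$ vertices.}
\end{equation}
Finally, $x_+=\max(x,0)$.

\paragraph{Sampling.}
Our testers draw $s$ vertices independently. This can be simulated from a uniformly random set of
$\min(s,n)$ vertices: generate the pattern of repetitions among $s$ independent draws, and fill it
in with distinct members of the set in random order.

\section{Analysis of the Tester}\label{sec:tester}

We first deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:container}. The lemma says that a sparse
part of the sample forces the sample to be over-represented in many containers. An exponential
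moment shows that this is unlikely.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\begin{equation}\label{eq:sk}
  s=\left\lceil\frac{100\log(1/\epsilon)}{\rho\eta^2}\right\rceil,\qquad
  k=\lceil(1-\eta)\rho s\rceil .
\end{equation}
Then $s=O(\rho^3\log^5(1/\epsilon)/\epsilon^2)$, and $k\ge\rho s/2$ because $\eta\le1/2$. The tester
draws a multiset $S=\{v_1,\dots,v_s\}$ of independent uniform vertices. It accepts if and only if
some $J\subseteq S$ with $|J|=k$ has $d(J)\le2\eta$.

\medskip\noindent\emph{Close graphs.}
Take $c=10^5$, so that the tolerance is $\epsilon/(10L^2)$. A close graph then has a set $W$ of
$\rho n$ vertices with $d(W)\le\eta/5$. The count $|S\cap W|$ has mean $\rho s$ and variance at most
$\rho s$. By Chebyshev's inequality it is less than $k$ with probability at most
$1/(\eta^2\rho s)\le1/100$. Given that it is at least $k$, the first $k$ samples in $W$ are
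independent and uniform in $W$, so they form a multiset $J$ with $\Ex\, d(J)\le d(W)$. By Markov's
inequality, $d(J)>2\eta$ with probability at most $1/10$. The tester therefore accepts with
probability at least $0.89$.

\medskip\noindent\emph{Far graphs.}
For a fingerprint $F$ and an integer $t\ge1$, define
\[
  D(F)=|S\cap C(F)|-(1+\eta)\,s\,\frac{|C(F)|}{n},\qquad
  Z_t=\Ex_{F\sim\pi_{V,S}^t}\big[e^{\eta D(F)}\big].
\]
Thus $Z_t$ is a function of $S$. We show that $\Ex_S Z_t\le2^t$ for every $t$, and that if the tester
accepts then $Z_t\ge8^t$ for some $t$. By Markov's inequality, the tester then accepts with
probability at most $\sum_{t\ge1}4^{-t}=1/3$.

For the first claim, generate $F\sim\pi^t_{V,S}$ by making $t$ choices independently of $S$, each of
which is a vertex of $V$ or an index $i\in\{1,\dots,s\}$ standing for $v_i$. Condition on these
choices and on the samples $v_i$ at the chosen indices. This fixes $C(F)$; let $p=|C(F)|/n$. The
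chosen indices contribute at most $t$ to $|S\cap C(F)|$, and each other sample lies in $C(F)$
independently with probability $p$. As $e^\eta-1\le\eta(1+\eta)$, the conditional expectation of
$e^{\eta D(F)}$ is at most
\begin{equation}\label{eq:mgf}
  e^{\eta t}\,\big(1+(e^\eta-1)p\big)^s\,e^{-\eta(1+\eta)ps}\ \le\ e^{\eta t}\ \le\ 2^t .
\end{equation}

For the second claim, suppose that the tester accepts because of $J$, and take $U$ and $t$ from
Lemma~\ref{lem:container}. For $F\sim\pi_{U,J}^t$, let $x=\Ex|J\cap C(F)|/k$ and
$y=\Ex|C(F)|/(\rho n)$. Then $x-y\ge3t\eta$, and in particular $y\le x\le1$. Hence
\[
  \Ex_{F\sim\pi_{U,J}^t}D(F)\ \ge\ kx-(1+\eta)\rho s\,y\ \ge\ \rho s\,(x-y-2\eta)\ \ge\ \rho s\,t\eta .
\]
Since $U$ is a $\rho$ fraction of $V$ and $J$ is at least a $\rho/2$ fraction of $S$, we have
$\pi_{V,S}(v)\ge\frac\rho2\,\pi_{U,J}(v)$ for every vertex $v$. Together with Jensen's inequality,
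this gives
\[
  Z_t\ \ge\ \Big(\frac\rho2\Big)^t\,\Ex_{F\sim\pi_{U,J}^t}\big[e^{\eta D(F)}\big]
     \ \ge\ \Big(\frac\rho2\,e^{\eta^2\rho s}\Big)^t\ \ge\ 8^t ,
\]
where the last step uses $e^{\eta^2\rho s}\ge\epsilon^{-100}\ge(2/\rho)^{100}\ge16/\rho$.
\end{proof}

\section{Random Containers for Sparse Subgraphs}\label{sec:container}

\subsection{Proof Overview}

Let $f(v)$ be the probability that one draw from $\pi_{U,J}$ is adjacent to $v$. Then $v$ stays in
the container with probability $(1-f(v))^t$. Because $U$ is dense and $J$ is sparse, $f$ is on
average at least $L$ times as large on $U$ as on $J$, whichever $U$ we use. So the fingerprint
deletes a larger share of $U$ than of $J$.

It remains to delete nearly everything outside $U$. For this we want $U$ to consist of the $\rho n$
vertices where $f$ is smallest. The requirement looks circular, since $f$ depends on $U$. However,
$f$ is proportional to the gradient of a quadratic function of $U$, and a minimizer of that function
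meets the requirement.

\subsection{Proof of the Random Container Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
Among all sets of $m=\rho n$ vertices, let $U$ minimize $d(U)+2L\,d(U,J)$. Put
\[
  f(v)=\frac{d(v,U)+L\,d(v,J)}{L+1},\qquad \theta=\max_{u\in U}f(u)\le1 .
\]
Exchanging $u\in U$ for $w\notin U$ changes $|E(U)|$ by
$m\,d(w,U)-m\,d(u,U)-\mathbf 1[uw\in E]$, and changes $d(U,J)$ by $(d(w,J)-d(u,J))/m$. The minimized
quantity therefore increases by at most $\frac{2(L+1)}m(f(w)-f(u))$. It cannot decrease, so
$f(w)\ge f(u)$. Thus
\begin{equation}\label{eq:threshold}
  f\le\theta\ \text{ on } U,\qquad f\ge\theta\ \text{ on } V\setminus U .
\end{equation}
The averages of $f$ over $U$ and over $J$ are, respectively,
\begin{equation}\label{eq:ab}
  a=\frac{d(U)+L\,d(U,J)}{L+1},\qquad b=\frac{d(U,J)+L\,d(J)}{L+1}.
\end{equation}
By \eqref{eq:far}, $d(U)\ge2L^2\eta\ge L^2d(J)$. Hence $b\le a/L$ and $\theta\ge a\ge L\eta>0$.

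Let $t=\lfloor L/(5\theta)\rfloor$. As $L/(5\theta)\ge1$, we have $t\ge1$ and
$L/10\le t\theta\le L/5$. For $F\sim\pi^t_{U,J}$, a vertex $v$ lies in $C(F)$ with probability
$(1-f(v))^t\ge1-tf(v)$. Averaging over $J$ gives
\begin{equation}\label{eq:J}
  \Ex\,\frac{|J\cap C(F)|}{|J|}\ \ge\ 1-tb\ \ge\ 1-\frac{ta}L .
\end{equation}
In the other direction, $e^{-tz}$ is convex and decreasing in $z$, so
\[
  (1-f(v))^t\ \le\ e^{-tf(v)}\ \le\ \Big(1-\frac{f(v)}\theta\Big)_+ +e^{-t\theta}.
\]
By \eqref{eq:threshold}, the first term on the right equals $1-f(v)/\theta$ on $U$ and vanishes
elsewhere. Summing over $V$ gives
\begin{equation}\label{eq:V}
  \Ex\,\frac{|C(F)|}{\rho n}\ \le\ 1-\frac a\theta+\frac{e^{-t\theta}}\rho
  \ \le\ 1-\frac{5ta}L+\eta .
\end{equation}
Here we used $e^{-L/10}\le\epsilon/L^2\le\rho\eta$.\footnote{With $z=\log(1/\epsilon)\ge1$, the first
inequality reads $10^4z^22^z\le e^{10z}$. It holds at $z=1$, and the ratio of the right side to the
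left side increases for $z\ge1$.} Subtracting \eqref{eq:V} from \eqref{eq:J}, the left side of
\eqref{eq:gap} is at least $4ta/L-\eta\ge4t\eta-\eta\ge3t\eta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Fully Tolerant Tester}\label{sec:full}

So far, one neighbour in the fingerprint has been enough to delete a vertex. We now let each
neighbour remove only a small part of its weight.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\delta=2\epsilon/\rho^2$, and replace the earlier parameters by
\[
  L=1+\gamma,\qquad r=\Big\lceil\frac{32}{\gamma^2}\ln\frac1{\gamma\epsilon}\Big\rceil,\qquad
  \eta=\frac{\gamma\delta}{36r}.
\]
Define $s$ and $k$ by \eqref{eq:sk}; then $s$ has the stated order. The tester accepts if and only
if some $J\subseteq S$ with $|J|=k$ has $d(J)\le(1-3\gamma)\delta$.

\medskip\noindent\emph{Close graphs.}
There is now a set $W$ of $\rho n$ vertices with $d(W)\le(1-4\gamma)\delta$. As before, except with
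probability $1/100$ we obtain a multiset $J$ of $k$ independent uniform vertices of $W$, and
$\Ex\,d(J)\le d(W)$. The quantity $d(J)$ is an average of $k^2$ indicators, each of which shares a
sample with at most $4k$ of them, so its variance is at most $4/k$. Since
$k\ge50/\eta^2\ge50/(\gamma\delta)^2$, Chebyshev's inequality shows that
$d(J)>d(W)+\gamma\delta$ with probability at most $0.08$. The tester accepts with probability at
least $0.91$.

\medskip\noindent\emph{Far graphs.}
Let $w_F(v)=(1-N_F(v)/r)_+$, where $N_F(v)$ counts the entries of $F$ adjacent to $v$. Read
$|A\cap C(F)|$ as $\sum_{v\in A}w_F(v)$, and $|C(F)|$ as $\sum_{v\in V}w_F(v)$. The bound
\eqref{eq:mgf} still holds, because $e^{\eta z}\le1+(e^\eta-1)z$ for $z\in[0,1]$. The rest of the
argument for far graphs in Section~\ref{sec:tester} is unchanged. It therefore suffices to prove
\eqref{eq:gap} for every $J$ with $d(J)\le(1-3\gamma)\delta$.

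Define $U,f,\theta,a,b$ as in Section~\ref{sec:container}. The derivations of \eqref{eq:threshold}
and \eqref{eq:ab} hold for any $L>0$. Since $L^2(1-3\gamma)\le1-\gamma$, we get
\[
  a-Lb=\frac{d(U)-L^2d(J)}{L+1}\ \ge\ \frac{\gamma\delta}3 ,
\]
and in particular $\theta>0$. Let $t=\lfloor Lr/\theta\rfloor$, so that
$(1+\gamma/2)r\le t\theta\le Lr\le2r$. For $F\sim\pi_{U,J}^t$ we have $\Ex\,w_F(v)=\phi(f(v))$, where
$\phi(z)=\Ex\,(1-\Bin(t,z)/r)_+$.

First, $\phi(z)\ge1-tz/r\ge1-Lz/\theta$. Second, $\phi(0)=1$, and
$\phi'(z)=-\frac tr\Pr[\Bin(t-1,z)<r]$ is nonpositive and nondecreasing. So $\phi$ is convex and
nonincreasing, and $\phi(z)\le(1-z/\theta)_++\phi(\theta)$. Third, Chernoff's bound states that a
binomial variable with mean $\mu$ is at most $\mu-h$ with probability at most $e^{-h^2/(2\mu)}$, for
$h\ge0$. This gives
\[
  \phi(\theta)\le\Pr[\Bin(t,\theta)<r]\le e^{-\gamma^2r/16}\le(\gamma\epsilon)^2\le\rho\gamma\delta/6 .
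\]
Averaging over $J$ and summing over $V$ as in \eqref{eq:J} and \eqref{eq:V}, the left side of
\eqref{eq:gap} is at least
\[
  \frac{a-Lb}\theta-\frac{\phi(\theta)}\rho\ \ge\ \frac{\gamma\delta}{6\theta}
  \ \ge\ \frac{t\gamma\delta}{12r}\ =\ 3t\eta . \qedhere
\]
\end{proof}

\begin{thebibliography}{GGR98}

\bibitem[BK26]{BK} I.~Bender and R.~Krauthgamer.
Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

\bibitem[BS25]{BS} E.~Blais and C.~Seth.
Testing graph properties with the container method.
\emph{SIAM J. Comput.} 54(6):1626--1642, 2025.

\bibitem[BW26]{BW} X.~Bei and W.~Wu.
The optimizer's windfall: bounding hindsight gain under random restrictions.
arXiv:2611.03468, 2026.

\bibitem[CS26]{CS} G.~Carenini and C.~Seth.
Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.

\bibitem[FLS04]{FLS} U.~Feige, M.~Langberg and G.~Schechtman.
Graphs with tiny vector chromatic numbers and huge chromatic numbers.
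\emph{SIAM J. Comput.} 33(6):1338--1368, 2004.

\bibitem[FR21]{FR} N.~Fiat and D.~Ron.
On efficient distance approximation for graph properties. In \emph{SODA}, 2021.

\bibitem[GGR98]{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{J. ACM} 45(4):653--750, 1998.

\bibitem[GNS26]{GNS} E.~Grigorescu, S.~Nasa and C.~Seth.
Testing the independent set property in hypergraphs. arXiv:2607.13011, 2026.

\bibitem[He26]{He} S.~He.
Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower
bound. arXiv:2611.00682, 2026.

\bibitem[KW82]{KW} D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles. \emph{Discrete Math.} 41:167--172, 1982.

\bibitem[McA99]{McA} D.~McAllester.
PAC-Bayesian model averaging. In \emph{COLT}, 1999.

\bibitem[MS65]{MS} T.~S. Motzkin and E.~G. Straus.
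Maxima for graphs and a new proof of a theorem of Tur\'an.
\emph{Canad. J. Math.} 17:533--540, 1965.

\bibitem[Nen21]{Nen} R.~Nenadov.
Probabilistic hypergraph containers. arXiv:2111.06363, 2021.

\bibitem[PRR06]{PRR} M.~Parnas, D.~Ron and R.~Rubinfeld.
Tolerant property testing and distance approximation.
\emph{J. Comput. Syst. Sci.} 72:1012--1042, 2006.

\bibitem[Set25]{Seth} C.~Seth.
A tolerant independent set tester. In \emph{STOC}, 2025. arXiv:2503.21441.

\bibitem[ST16]{ST} D.~Saxton and A.~Thomason.
Simple containers for simple hypergraphs. \emph{Combin. Probab. Comput.} 25:448--459, 2016.

\end{thebibliography}

\end{document}
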